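\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Masses of Light Mesons and the Regge Trajectory\\ in a Self-Dual Vacuum Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ladder Bethe--Salpeter equation of the model of analytical confinement is studied with the exact quark propagator in a homogeneous self-dual gluon field. The phases of the propagators and all Dirac structures are kept, and no trial function is used. It is proved that (1) in the limit of light quarks the equation is exactly solvable, and the masses of the mesons $0^-,1^-,2^-,\dots$ follow from one closed formula; (2) for any quark masses and any bounded coupling $\alpha_s(M)$ that decreases no faster than a power, the lightest mesons of large spin lie on an asymptotically linear Regge trajectory. Its slope is $\alpha'=\sinh\theta_0/(10B_0)$, where $B_0$ is the field strength and $\theta_0\sinh\theta_0-\cosh\theta_0=4$.

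The logarithmic and constant terms of the trajectory are also calculated.
\end{abstract}

\section{Introduction}

Mesons are bound states of fields that never appear as free particles. Analytical confinement is one way to build this fact into quantum field theory. A homogeneous (anti-)self-dual vacuum gluon field turns the propagators of colored fields into entire functions of $p^2$ \cite{Leut}. Mesons are then sought as solutions of the Bethe--Salpeter equation with one-gluon exchange.

Efimov \cite{Ef} argued that this scheme accommodates the light pseudoscalar and vector mesons if the coupling $\alpha_s(M)$ decreases with the meson mass. To obtain explicit formulas he replaced the propagators by Gaussians, omitted their phases, kept one Dirac structure for each meson and used a one-parameter trial function. He also emphasized the role of the quark zero modes. Ganbold \cite{Gan} extended the variational approach, with other model propagators, to heavy mesons, and obtained fits accurate to about two percent.

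The exact quark propagator is used in the model of Efimov and Nedelko \cite{EN,BENS}. Its most complete meson calculation, by Nedelko and Voronin \cite{NV}, includes the mixing of seven radial basis functions numerically. The model has recently been applied to baryons \cite{Vor}. Its Regge law, $M^2=\frac43\ln5\cdot\Lambda^2\ell+O(\ln\ell)$ in the normalization of \cite{BENS}, was obtained from diagonal matrix elements between fixed basis functions. An exact solution is known for scalar ``quarks'' with purely Gaussian propagators \cite{EG}.

To our knowledge the untruncated equation has not been solved in any limit, and its Regge behavior has not been proved. The difficulty is that at timelike momentum the kernel is neither positive nor self-adjoint. A diagonal matrix element therefore gives no bound on a mass.

The main result of this paper is a solution of the untruncated equation in two regimes. For light quarks we find the masses for every spin in closed form (Theorem 1). For arbitrary quark masses we find the leading Regge trajectory with an error that vanishes at large spin (Theorem 2).

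We start from the assumptions that define the model of \cite{EN,BENS,NV}:
\begin{itemize}
\item The vacuum is an ensemble of homogeneous self-dual and anti-self-dual fields. Each quark loop is averaged over this ensemble.
\item Quarks interact by exchange of one confined gluon in the Feynman gauge.
\item The coupling may depend on the meson mass, as in \cite{Ef}. Annihilation diagrams, which matter only for flavor singlets, are not included.
\end{itemize}
The question is then:

\medskip
{\it What is the mass of the lightest meson of spin $J$, if no further approximation is made?}
\medskip

Several tools are borrowed. The separation of the total momentum of a neutral pair in a constant field is that of \cite{GD,GMS}. Zero modes are known to give separable kernels in the instanton vacuum \cite{DP}, and their importance for the present model was noted in \cite{BENS,Ef}. Our estimates at large spin use a complex rotation, in the spirit of \cite{CT}.

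\section{Lagrangian and propagators}

We work in Euclidean space with Hermitian $\gamma$-matrices. The vacuum field points along $t^8$. The three quark colors then feel, up to sign, the strengths $B_0,B_0,2B_0$, and the charged gluons feel $3B_0$. In the notation of \cite{NV}, $B_0=\Lambda^2/3$. We put $B_0=1$, so that a quark of given color feels $B=1$ or $B=2$. The Lagrangian is
\begin{equation}
{\cal L}=\bar q(\gamma\cdot\nabla+m)q+ig\,\bar q\gamma_\mu t^aq\,A^a_\mu+\tfrac12AD^{-1}A,
\qquad \nabla=\partial-\tfrac i2B\,bx .
\end{equation}
Here $b$ is a real antisymmetric matrix with $b^2=-1$ and $\tilde b=\pm b$. It is fixed by its duality and by the spatial unit vector $n_i=b_{i4}$; in particular $b_{12}=\pm n_3$. The brackets $\langle\dots\rangle$ denote the average over the three colors, the two dualities and $n\in S^2$.

The gluon propagator of the model is $\delta^{ab}\delta_{\mu\nu}D$ with
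\begin{equation}
D(y)=\frac{e^{-3y^2/4}}{4\pi^2y^2}.
\end{equation}

We need the quark propagator $S=(m-\gamma\cdot\nabla)\,(m^2-(\gamma\cdot\nabla)^2)^{-1}$ in a form that isolates the zero modes. One has
$$(\gamma\cdot\nabla)^2=\nabla^2+2B\Sigma,\qquad \Sigma=\tfrac i4b_{\mu\nu}\gamma_\mu\gamma_\nu,\qquad \Sigma^2=\tfrac12(1+\eta\gamma_5),$$
where $\eta=\pm1$ labels the duality. The eigenvalues of $\Sigma$ are $1,0,0,-1$. We denote the corresponding projectors by $\Pi,\Pi_0,\Pi_-$. The heat kernel is \cite{Schw,Leut}
$$e^{t\nabla^2}(x,x')=\Big(\frac B{4\pi\sinh Bt}\Big)^2
\exp\Big\{\frac i2B\,x\cdot bx'-\frac{B(x-x')^2}{4\tanh Bt}\Big\}.$$
Put $s=\tanh Bt$, $q=(1-s)/(1+s)$ and $\mu=m^2/2$. Then $S(x,x')=e^{\frac i2Bx\cdot bx'}H(x-x')$ with
\begin{equation}\label{H}
H(z)=\frac B{16\pi^2}\int_0^1\frac{ds}{s^2}\,q^{\mu/B}e^{-Bz^2/4s}\Big[\frac mq\,\Pi+L_s(z)\Big],
\end{equation}
$$L_s(z)=\Big[m+\frac B{2s}\gamma\cdot(z+isbz)\Big](\Pi_0+q\Pi_-)+\frac{B(1+s)}{2s}\,\gamma\cdot z\,\Pi .$$
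We have used $i\gamma\cdot bz\,\Pi=[\Sigma,\gamma\cdot z]\Pi=-\gamma\cdot z\,\Pi$. What matters below is that $L_s$ is a polynomial of first degree in $z/s$ whose coefficients are bounded for $0\le s\le1$.

From now on $0<m\le m_0$ with a fixed $m_0$. The letters $C$ and $c$ denote positive constants that do not depend on the quark masses. We claim that
\begin{equation}\label{split}
H(z)=\frac{B^2}{4\pi^2m}\,e^{-Bz^2/4}\,\Pi+H'(z),\qquad |H'(z)|\le C|z|^{-3}e^{-cz^2}.
\end{equation}
The contribution of $L_s$ to (\ref{H}) obeys this bound by direct integration. The remaining term is
$$\frac{Bm\Pi}{16\pi^2}\int_0^1dq\,q^{\mu/B-1}\varphi(q),\qquad
\varphi(q)=\frac2{(1-q)^2}\exp\Big\{-\frac{Bz^2}4\,\frac{1+q}{1-q}\Big\}.$$
Replacing $\varphi(q)$ by $\varphi(0)$ gives the first term of (\ref{split}). For $q\le\frac12$ the difference $\varphi(q)-\varphi(0)$ is at most $Cqe^{-cz^2}$, and the region $q\ge\frac12$ contributes at most $Cz^{-2}e^{-cz^2}$. This proves (\ref{split}).

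\section{One-gluon exchange}

For quarks with masses $m_1,m_2$ the ladder equation is
$$\Gamma(x_1,x_2)=-\tfrac43g^2D(x_1-x_2)\,\gamma_\mu(S_1\Gamma S_2)(x_1,x_2)\gamma_\mu .$$
We extract the parallel transporter and the total momentum $p=(0,0,0,iM)$:
$$\Gamma(x_1,x_2)=e^{\frac i2Bx_1\cdot bx_2}\,e^{ip\cdot(x_1+x_2)/2}\sqrt{D(y)}\,U(y),\qquad y=x_1-x_2 .$$
Let $y'$ be the relative coordinate at the other end of the loop, and let $w$ be the displacement of the center. Put
$$Y=\tfrac12(y+y'),\qquad \Delta=\tfrac12(y-y'),\qquad P=p-B\,bY .$$
The four phases add up to the flux $-B\,w\cdot bY$ through the loop. After averaging, the equation becomes $U=K(M)U$, where
\begin{multline}\label{K}
(KU)(y)=-\frac{16\pi}3\alpha_s(M)\int dy'\,dw\,\sqrt{D(y)D(y')}\\
\times\big\langle e^{iw\cdot P}\gamma_\mu H_1(\Delta-w)U(y')H_2(\Delta+w)\gamma_\mu\big\rangle .
\end{multline}
The map $\Gamma\mapsto\gamma_\mu\Gamma\gamma_\mu$ removes the tensor structure. Hence nothing is lost by taking $U$ in the span of $1,\gamma_5,\gamma_\mu,\gamma_5\gamma_\mu$. A {\it meson} of mass $M$ is a nonzero square integrable solution. We write
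\begin{equation}
\alpha_s(M)=m_1m_2\,\beta(M)
\end{equation}
and assume that $\beta$ is positive and continuous. Three properties of $K$ will be used.

{\it Boundedness.} Hardy's inequality in four dimensions, $\||y|^{-1}f\|\le\|\partial f\|$, shows that the kernels
\begin{equation}\label{Hardy}
|y-y'|^{-3}|y'|^{-1}\qquad\mbox{and}\qquad|y|^{-1}|y-y'|^{-2}|y'|^{-1}
\end{equation}
define bounded operators. Indeed, $|y-y'|^{-3}$ and $|y-y'|^{-2}$ are multiples of the kernels of $(-\partial^2)^{-1/2}$ and $(-\partial^2)^{-1}$. Now $|e^{iw\cdot P}|=e^{-Mw_4}$, and the convolution of two functions $|z|^{-3}$ is proportional to $|z|^{-2}$. By (\ref{split}), the kernel of $K/\alpha_s$ and its $M$-derivative are bounded by multiples of the second kernel in (\ref{Hardy}), locally uniformly in $M$. So $K(M)$ is bounded and norm continuous.

{\it Symmetry.} The ensemble is invariant under spatial rotations and reflection, so $K$ commutes with them. In the basis of products of $\gamma$-matrices, the imaginary unit enters (\ref{K}) only through $ib$. The ensemble is invariant under $b\to-b$, so $K$ is real in this basis.

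{\it Stability of an isolated level.} Suppose that $K=K'+K''$ on the subspace of spin $J$, where $K'$ is self-adjoint and commutes with rotations and reflection. Let $\lambda'$ be an eigenvalue of $K'$ that is carried by one multiplet and is separated from the rest of the spectrum by more than $2\|K''\|$. Then exactly one multiplet of $K$ has an eigenvalue within $\|K''\|$ of $\lambda'$ \cite{Kato}. It has the same parity as the unperturbed one, and its eigenvalue is continuous in $M$. This eigenvalue is real, since otherwise its complex conjugate would be a second one.

\section{Solution of the Bethe--Salpeter equation}

Let $K_0$ be the operator obtained from (\ref{K}) by keeping only the first term of (\ref{split}) in both propagators. The bound just used gives
\begin{equation}\label{KK0}
\|K-K_0\|\le C\alpha_s\big(m_1^{-1}+m_2^{-1}+1\big)\le C\beta\,(m_1+m_2),
\end{equation}
uniformly on bounded intervals of $M$. We now diagonalize $K_0$.

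The projector $\Pi=\frac12(\Sigma^2+\Sigma)$ has rank one, and $\gamma_\mu\Sigma\gamma_\mu=0$. Therefore
$$\Pi U\Pi={\rm tr}(\Pi U)\,\Pi,\qquad \gamma_\mu\Pi\gamma_\mu=1-\eta\gamma_5 .$$
The trace vanishes for the vector and axial structures. For $U=U_S+\gamma_5U_P$ it equals $U_S+\eta U_P$. The integral over $w$ is Gaussian and does not depend on $\eta$. Averaging over $\eta$ gives
\begin{equation}\label{K0}
K_0(U_S+\gamma_5U_P)=-kU_S+\gamma_5\,kU_P,
\end{equation}
where $k$ has the kernel
$$k(y,y')=\frac\beta{3\pi^3|y||y'|}\Big\langle B^2\exp\Big\{\frac{M^2}{2B}-\frac i2Mn\cdot(y+y')-\frac{2B+3}8(y^2+y'^2)\Big\}\Big\rangle .$$
The phase contains the {\it sum} $y+y'$. With $r=|{\bf y}|$, the plane wave expansion gives
$$\int\frac{dn}{4\pi}\,e^{-\frac i2Mn\cdot(y+y')}=4\pi\sum_{lm}(-1)^l j_l\Big(\frac{Mr}2\Big)j_l\Big(\frac{Mr'}2\Big)Y_{lm}(\hat{\bf y})Y^*_{lm}(\hat{\bf y}').$$
In each partial wave $k$ thus has rank two:
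\begin{equation}\label{rank2}
k=(-1)^l\frac{2\beta}{9\pi^3}\Big[e^{M^2/2}|u_1\rangle\langle u_1|+2e^{M^2/4}|u_2\rangle\langle u_2|\Big],
\end{equation}
$$u_B(y)=\frac{\sqrt{4\pi}}{|y|}\,e^{-(2B+3)y^2/8}\,j_l\Big(\frac{Mr}2\Big)Y_{lm}(\hat{\bf y}),\qquad B=1,2 .$$

The scalar products follow from Weber's integral \cite[10.22.67]{DLMF}, which gives
$$\int d^4y\,e^{-ay^2}j_l^2\Big(\frac{Mr}2\Big)=\frac{\pi^2}{a^2}\,e^{-z}i_l(z),\qquad z=\frac{M^2}{8a}.$$
Here $i_l(z)=\sqrt{\pi/2z}\,I_{l+1/2}(z)$. One more integration over $a$ supplies the factor $1/y^2$:
$$(u_B,u_{B'})=\frac{8\pi^2}{M^2}\,Q_l\Big(\frac{M^2}{2B+2B'+6}\Big),\qquad Q_l(z)=\int_0^ze^{-t}i_l(t)\,dt .$$
The nonzero eigenvalues of $k$ are therefore $(-1)^l\frac{16\beta}{9\pi}f_l^\pm(M^2)$. Here $f_l^+(v)>f_l^-(v)>0$ are the eigenvalues of the Gram matrix
\begin{equation}\label{F}
F_l(v)=\frac1v\begin{pmatrix}e^{v/2}\,Q_l(v/10)&\sqrt2\,e^{3v/8}\,Q_l(v/12)\\[2pt]
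\sqrt2\,e^{3v/8}\,Q_l(v/12)&2e^{v/4}\,Q_l(v/14)\end{pmatrix}.
\end{equation}

The signs in (\ref{K0}) and (\ref{rank2}) combine as follows. The operator $K_0$ is self-adjoint, and its nonzero eigenvalues for spin $J$ are $\frac{16\beta}{9\pi}f_J^\pm$ and $-\frac{16\beta}{9\pi}f_J^\pm$. The positive ones belong to the amplitudes
\begin{equation}\label{amp}
U\sim\gamma_5Y_{Jm}\quad(J\mbox{ even}),\qquad U\sim 1\cdot Y_{Jm}\quad(J\mbox{ odd}).
\end{equation}
For equal quark masses these are the states $0^{-+},1^{--},2^{-+},3^{--},\dots$

\section{Masses of pseudoscalar and vector mesons}

The mass equation of the limiting problem is
\begin{equation}\label{mass}
\frac{16\,\alpha_s(M)}{9\pi\,m_1m_2}\,f_J^+(M^2)=1 .
\end{equation}

\begin{theorem}
Fix $J\ge0$ and a continuously differentiable function $\beta$. Suppose that the left side of (\ref{mass}) is less than one at $M=0$, and that its smallest root $M_J^0$ exists and is simple. Then for small $m_1,m_2$ the full equation $U=KU$ has a solution of spin $J$. The lightest such solution has negative parity and the mass
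$$M_J=M_J^0+O(m_1+m_2).$$
\end{theorem}

{\it Proof.} The left side of (\ref{mass}) is the norm of $K_0$ on the subspace of spin $J$. The root is the first one and is simple. Hence (\ref{KK0}) gives $\|K\|<1$ on this subspace for $M\le M_J^0-C(m_1+m_2)$, if $C$ is large enough. Near $M_J^0$ the top eigenvalue of $K_0$ is isolated. By Section 3, $K$ has a real continuous eigenvalue of negative parity within $O(m_1+m_2)$ of it, and the rest of the spectrum stays away from one. This eigenvalue is below one at $M_J^0-C(m_1+m_2)$ and above one at $M_J^0+C(m_1+m_2)$. It therefore equals one in between. $\square$

\medskip
In the same way, a simple root of (\ref{mass}) with $f_J^-$ in place of $f_J^+$ gives a radial excitation.

The hypotheses are easy to check for constant $\beta$. Each entry of (\ref{F}) is a positive multiple of $\int_0^{\tau_0}e^{(a-\tau)v}i_J(\tau v)\,d\tau$ with $a>\tau_0$. It is positive, has a positive derivative and tends to infinity. The top eigenvector has positive components, so $f_J^+$ has the same properties. Also $f_J^+(0)=0$ for $J\ge1$. Thus (\ref{mass}) has exactly one root for every $J\ge1$, and for $J=0$ when $16\beta f_0^+(0)<9\pi$.

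Since $i_{J+1}<i_J$, we have $f_{J+1}^+<f_J^+$, and so $M_{J+1}^0>M_J^0$ for any coupling function. In particular the vector meson is heavier than the pseudoscalar one. By (\ref{amp}), the vector meson is bound through the {\it scalar} Dirac structure with $l=1$. The structure $\gamma_\mu$, the only one used for it in \cite{Ef}, is a correction of order $m_1+m_2$.

For these two spins the functions in (\ref{F}) are
$$Q_0(z)=z-\frac{z^2}2+\frac{2z^3}9-\dots=\int_0^z\frac{1-e^{-2t}}{2t}\,dt,\qquad
Q_1(z)=Q_0(z)+\frac{1-e^{-2z}}{2z}-1 .$$
As an illustration, take a constant coupling in the limit of Theorem 1. There are three parameters: $B_0$, $\alpha_s/m_u^2$ and $m_s/m_u$. We fix them by $M_\pi=140$, $M_\rho=770$ and $M_K=495$ MeV. Summing the series gives $f_0^+\approx0.26$ at the pion and $f_0^+\approx0.61$ at the kaon, and
$$B_0\approx0.088~{\rm GeV}^2,\qquad \frac{m_s}{m_u}\approx2.4,\qquad M_{K^*}\approx0.86~{\rm GeV},\qquad M_\phi\approx0.93~{\rm GeV}.$$
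The last two values are about $4\%$ and $8\%$ below the data. They are restored if $\alpha_s$ stays constant up to $M_\rho$ and then falls to about $0.7$ of its value at $M_{K^*}$ and $0.4$ at $M_\phi$. So the decreasing coupling proposed in \cite{Ef} is compatible with the exact propagator.

\section{Masses of mesons with large spin}

We now drop the assumption that the quarks are light. Let $\theta_0$ be the positive root of
\begin{equation}\label{theta}
\theta_0\sinh\theta_0-\cosh\theta_0=4,\qquad \theta_0=2.064\dots,
\end{equation}
and put
$$\chi=\cosh\theta_0,\qquad \alpha'=\frac{\sinh\theta_0}{10}=0.3877\dots,\qquad \omega=\frac{2\chi^2+8\chi+15}{100},$$
$$A=\frac{80\,\Gamma(1+\mu_1)\Gamma(1+\mu_2)}{9\pi\sqrt\chi\,(\chi-1)\,(2\omega)^{\mu_1+\mu_2}},\qquad \mu_i=\frac{m_i^2}2 .$$
Equation (\ref{theta}) is equivalent to $\alpha'\theta_0=\frac12+\frac1{10}(\chi-1)$.

\begin{theorem}
Let $0<m_1,m_2\le m_0$ and $c(1+M)^{-N}\le\beta(M)\le C$ for some $N$. For every sufficiently large $J$ there is a meson of spin $J$. The lightest one has negative parity, and its mass satisfies
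\begin{equation}\label{Regge}
J+\frac12=\alpha'M^2-\frac{(2+\mu_1+\mu_2)\ln M^2-\ln\big(A\beta(M)\big)}{\theta_0}+O(J^{-1/4}).
\end{equation}
The threshold for $J$ and the error depend only on $m_0$ and on the bounds for $\beta$.
\end{theorem}

The proof occupies the rest of this section. Throughout, $M^2\le J/\alpha'+\ln^2J$.

\medskip\noindent{\bf Proper-time form of the kernel.}
Insert (\ref{H}) into (\ref{K}) and put
$$\sigma=s_1+s_2,\qquad h=\frac{s_1s_2}\sigma,\qquad \delta=\frac{s_2-s_1}\sigma,\qquad \rho=\frac{1+s_1s_2}\sigma .$$
Note that $\rho\ge1$ and $\delta^2=1-4h/\sigma\le1-2h$. The integral over $w$ is Gaussian, with mean $\delta\Delta+2ihP/B$ and variance $2h/B$. It gives the kernel
\begin{equation}\label{pt}
K(y,y')U=-\frac{\alpha_s}{12\pi^3|y||y'|}\Big\langle\int\frac{ds_1ds_2}{\sigma^2}\,q_1^{\mu_1/B}q_2^{\mu_2/B}\,e^{E_s}\,\gamma_\mu({\cal D}_sU)\gamma_\mu\Big\rangle .
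\end{equation}
The exponent is $E_s=i\delta P\cdot\Delta-hP^2/B-B\Delta^2/\sigma-\frac38(y^2+y'^2)$, that is,
\begin{equation}\label{E}
E_s=\frac{hM^2}B-ihMn\cdot(y+y')-\delta M\Delta_4-\frac{2B\rho+3}8(y^2+y'^2)+\frac B2\,y\cdot Ty',
\end{equation}
$$T=\frac{1-s_1s_2}\sigma-i\delta b .$$
The matrix $T$ is Hermitian and nonnegative, because $|s_1-s_2|\le1-s_1s_2$.

The factor ${\cal D}_s$ is the Gaussian mean of the two square brackets from (\ref{H}). The means of $(\Delta-w)/s_1$ and $(\Delta+w)/s_2$ are $\frac2\sigma(\Delta-is_2P/B)$ and $\frac2\sigma(\Delta+is_1P/B)$, and their covariance is $-2/(B\sigma)$. Hence ${\cal D}_s$ is a polynomial in $y,y'$, and for complex arguments as well
\begin{equation}\label{D}
{\cal D}_s=\frac{m_1m_2}{q_1q_2}\,\Pi\otimes\Pi+{\cal D}'_s,\qquad
|{\cal D}_s'|\le C\Big[\Big(\frac{m_1}{q_1}+\frac{m_2}{q_2}\Big)X+X^2\Big],
\end{equation}
where $X=\sigma^{-1/2}+|\Delta|/\sigma+|Y|+M$.

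Put $\varepsilon=2-\sigma$ and divide (\ref{pt}) into three parts:
\begin{itemize}
\item the {\it short} part, $\sigma\le1/J$;
\item the {\it corner}, $B=1$ and $\varepsilon\le J^{-3/4}$;
\item the {\it intermediate} part, which is everything else.
\end{itemize}
Each part commutes with rotations. Its norm on spin $J$ is therefore at most its norm on the subspace $J_3=J$, and we estimate the latter.

\medskip\noindent{\bf The short part.}
Here $\sigma M^2\le C$, so $|e^{E_s}|\le Ce^{-\Delta^2/2\sigma-3Y^2/4}$ for real $y,y'$. Also $|{\cal D}_s|\le CX^2$, $|\partial_y{\cal D}_s|\le CX^3$ and $|\partial_yE_s|\le CX$. Consequently
$$|e^{E_s}{\cal D}_s|\le C\sigma^{-1}e^{-\Delta^2/4\sigma},\qquad
|\partial_y(e^{E_s}{\cal D}_s)|\le C\sigma^{-3/2}e^{-\Delta^2/4\sigma}.$$
Integration with the measure $\sigma^{-2}ds_1ds_2$ gives $C|\Delta|^{-2}$ and $C|\Delta|^{-3}$. The orbital momentum $L_3$ commutes with $1/|y|$ and contains one factor of $y$. So the kernels of $K_{\rm short}$ and $L_3K_{\rm short}$ are bounded by multiples of the two kernels (\ref{Hardy}). The spin part of $J_3$ is bounded. Thus $\|J_3K_{\rm short}\|\le C$, and
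\begin{equation}\label{short}
\|K_{\rm short}\|\le C/J\qquad\mbox{on }J_3=J .
\end{equation}

\medskip\noindent{\bf Complex rotation.}
Let $j$ rotate the $12$-plane by a right angle and annihilate the $34$-plane. Let $R$ equal $\cosh\frac\theta2-ij\sinh\frac\theta2$ on the first plane and the identity on the second. This is the rotation by the angle $-i\theta/2$. Denote its complex conjugate by $\bar R$.

Apart from the invariant factor $1/(|y||y'|)$, the integrand of (\ref{pt}) is entire in $y,y'$. Its component with $L_3=l$ on the left and $L_3=l'$ on the right is a Fourier coefficient in two rotation angles. Shifting these angles by $\mp i\theta/2$, we find that this component equals $e^{-(l+l')\theta/2}$ times the same component of the integrand taken at $(Ry,\bar Ry')$. On $J_3=J$ both $l$ and $l'$ lie between $J-1$ and $J+1$. So we gain a factor $Ce^{-J\theta}$, and the bounded parameter $\theta\ge0$ may depend on $s_1,s_2,B$.

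For real $y,y'$ we have ${\rm Re}\,(Ry\cdot T\bar Ry')=Y\cdot T'Y-\Delta\cdot T'\Delta$, where $T'={\rm Re}(\bar RT\bar R)$ is symmetric and nonnegative. The real and imaginary parts of $\bar Ry$ have lengths at most $|y|\cosh\frac\theta2$ and $|y|\sinh\frac\theta2$. Therefore
$$0\le T'\le t,\qquad t=\frac{(1-s_1s_2)\cosh\theta+|s_1-s_2|\sinh\theta}\sigma .$$
The real part of the linear terms in (\ref{E}) becomes $-2hM\sinh\frac\theta2\;n\cdot j\Delta-\delta M\Delta_4$. Completing the square in $\Delta$, we get
\begin{equation}\label{ReE}
{\rm Re}\,E_s(Ry,\bar Ry')\le M^2\Phi-\frac{2B\rho+3}4(\Delta-\Delta_0)^2-\frac{2B(\rho-t)+3}4\,Y^2 .
\end{equation}
Here $|\Delta_0|\le CM$ and
$$\Phi=\frac hB+\frac\nu3\Big[2h^2(\cosh\theta-1)+\delta^2\Big],\qquad \nu=\frac3{2B\rho+3}.$$

Suppose that $\sigma\ge1/J$ and that the coefficient of $-Y^2$ in (\ref{ReE}) is bounded below by a positive constant. We bound the operator norm by the Hilbert--Schmidt norm, which is finite because $|y|^{-2}$ is locally integrable. The remaining weights satisfy
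$$\alpha_s\int ds_1ds_2\prod_iq_i^{\mu_i/B}\Big(1+\frac{m_i}{q_i}\Big)\le C\beta .$$
Any such region of $s_1,s_2$ therefore contributes to the norm at most
\begin{equation}\label{crude}
J^C\sup\,\exp\{M^2\Phi-J\theta\}.
\end{equation}

\medskip\noindent{\bf The intermediate part.}
For $\sigma\le\sigma_0$, with a small fixed $\sigma_0$, take $\theta=\sqrt\sigma$. Then
$$t-\rho\le\frac{\cosh\theta-1}\sigma+\sinh\theta,$$
and the right side tends to $\frac12$ as $\sigma\to0$. The condition on $Y^2$ thus holds for both values of $B$. Moreover $\Phi\le C\sigma$, so $\alpha'\theta-\Phi\ge c\sqrt\sigma\ge cJ^{-1/2}$.

For $\sigma\ge\sigma_0$ take
$$\theta=2h\vartheta+\nu\delta^2,\qquad \vartheta=\theta_0\ \ (B=1),\qquad \vartheta=1\ \ (B=2).$$
Since $\delta^2\le1-2h$ and $\nu<1$, we have $\theta\le\vartheta$.

We first check the condition on $Y^2$. With $u=3/(2B\rho)$ it reads $t<\rho(1+u)$. Because $\sigma t\le(1-s_1s_2)e^\theta$ and $\ln\frac{1+x}{1-x}\ge2x$, it follows from
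$$\theta<\ln(1+u)+2s_1s_2 .$$
Now $\nu=u/(1+u)<\ln(1+u)$, while $2h=\frac12(1-\delta^2)\sigma$ and $2s_1s_2=\frac12(1-\delta^2)\sigma^2$. So it is enough to show that $\frac12\vartheta\sigma<\ln(1+u)+\frac12\sigma^2$. From $s_1s_2\le\sigma^2/4\le\sigma/2$ we get
$$\ln(1+u)\ge\frac{2u}{2+u}\ge\frac{6\sigma}{4B+(2B+3)\sigma}.$$
The inequality of arithmetic and geometric means completes the check:
$$\frac6{4+5\sigma}+\frac\sigma2\ge2\sqrt{\frac35}-\frac25>\frac{\theta_0}2,\qquad
\frac6{8+7\sigma}+\frac\sigma2\ge2\sqrt{\frac37}-\frac47>\frac12 .$$
By compactness the condition holds uniformly for $\sigma\ge\sigma_0$.

Next we bound the exponent. For $B=1$ we use $\nu\le\frac35$ and $2\alpha'\theta_0=1+\frac15(\chi-1)$. For $B=2$ we use $\nu\le\frac37$, $h\le\frac12$ and $\cosh1-1<0.55$. The results are
\begin{align*}
\alpha'\theta-\Phi&\ge\tfrac15(\chi-1)\,h(1-2h)+(\alpha'-\tfrac13)\,\nu\delta^2&&(B=1),\\
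\alpha'\theta-\Phi&\ge(2\alpha'-0.58)\,h+(\alpha'-\tfrac13)\,\nu\delta^2&&(B=2).
\end{align*}
The second line is bounded below by a positive constant. The first vanishes only at $s_1=s_2=1$, and it is at least $c\varepsilon$ because $1-2h\ge\varepsilon/2$.

On the whole intermediate part, then, $M^2\Phi-J\theta\le-cJ^{1/4}+C\ln^2J$. By (\ref{crude}) this part is $O(1/J)$.

The same choice of $\theta$ disposes of the corner when $M^2\le J/\alpha'-\ln^2J$. There $\Phi\ge\frac13$ and $\Phi\le\alpha'\theta$, so $M^2\Phi-J\theta\le-\frac13\ln^2J$. Together with (\ref{short}) this gives
\begin{equation}\label{below}
\|K\|\le C/J\quad\mbox{on spin $J$, for }M^2\le J/\alpha'-\ln^2J .
\end{equation}

\medskip\noindent{\bf The corner.}
It remains to consider $|M^2-J/\alpha'|\le\ln^2J$. Take $\theta=\theta_0$ and put
$$\xi=\tfrac25M\sinh\tfrac{\theta_0}2\;jn,\qquad Z^2=(y-\xi)^2+(y'+\xi)^2+M^2n_3^2 .$$
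Let $E_1$ be the value of $E_s$ at $s_1=s_2=1$. All exponents below are taken at $(Ry,\bar Ry')$. From (\ref{E}),
\begin{equation}\label{E1}
{\rm Re}\,E_1=\alpha'\theta_0M^2-\frac{\chi-1}{10}M^2n_3^2-\frac58\big[(y-\xi)^2+(y'+\xi)^2\big].
\end{equation}
In the corner,
$$h=\tfrac12-\tfrac\varepsilon4+O(\varepsilon^2),\quad \rho=1+O(\varepsilon^2),\quad \delta=O(\varepsilon),\quad T=\tfrac\varepsilon2-i\delta b+O(\varepsilon^2).$$
At $y=\xi$, $y'=-\xi$, $n_3=0$ the terms with $\delta$ vanish, because $\xi$ lies in the $12$-plane and $b_{12}=\pm n_3$. At the same point
$$-iMn\cdot(R\xi-\bar R\xi)=\tfrac25(\chi-1)M^2,\qquad R\xi\cdot\bar R\xi=\tfrac2{25}\chi(\chi-1)M^2 .$$
Since $4\omega=1+\frac25(\chi-1)+\frac2{25}\chi(\chi-1)$, expansion about this point gives
$$E_s-E_1=-\varepsilon\omega M^2+O(\varepsilon^2M^2+\varepsilon MZ+\varepsilon Z^2)=-\varepsilon\omega M^2+O\big(J^{-1/4}(1+Z^2)\big).$$
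We also have $X\le CM(1+Z)$. With (\ref{D}) and (\ref{E1}) it follows that
\begin{multline}\label{err}
\Big|e^{E_s}{\cal D}_s-e^{E_1-\varepsilon\omega M^2}\frac{m_1m_2}{q_1q_2}\,\Pi\otimes\Pi\Big|\\
\le Ce^{(\alpha'\theta_0-\varepsilon\omega)M^2-cZ^2}\Big[\frac{J^{-1/4}m_1m_2}{q_1q_2}+\Big(\frac{m_1}{q_1}+\frac{m_2}{q_2}\Big)M+M^2\Big].
\end{multline}

Here the powers of $M$ must be counted exactly. The function $e^{-cZ^2}/(|y||y'|)$ equals $e^{-cM^2n_3^2}W(y)W(-y')$, where $W(y)=e^{-c(y-\xi)^2}/|y|$. Projection on a given $L_3$ is an average over rotations with a weight of modulus one. It therefore replaces the majorant $W$ by its rotational average $\bar W$.

If $n_3^2\le\frac12$, then $|\xi|\ge cM$. The scalar product of $W$ with its rotation by an angle $|\phi|\le\pi$ is then at most $CM^{-2}e^{-cM^2\phi^2}$, so $\|\bar W\|^2\le CM^{-3}$. The average of $e^{-cM^2n_3^2}$ over $n$ gives one more factor $M^{-1}$. The region $n_3^2>\frac12$ is exponentially small. Thus the spatial factor contributes $CM^{-4}$ to the norm.

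The proper-time integrals are of Laplace type. Over $1-s\le J^{-3/4}$,
\begin{equation}\label{Lap}
\int ds\,q^{\mu-1}e^{-(1-s)\omega M^2}=\frac2\mu\,\frac{\Gamma(1+\mu)}{(2\omega M^2)^\mu}\,\big(1+O(J^{-3/4})\big),
\end{equation}
uniformly for bounded $\mu>0$. With $q^\mu$ in place of $q^{\mu-1}$ the integral is $O(M^{-2-2\mu})$. Restricting the sum of the two variables $1-s_i$ to $\varepsilon\le J^{-3/4}$ changes the products of such integrals by an exponentially small relative amount. Define
$$\lambda(M)=A\beta(M)\,(M^2)^{-2-\mu_1-\mu_2}\,e^{\theta_0(\alpha'M^2-J-1/2)} .$$
Collecting the factors, the three terms in the bracket of (\ref{err}) contribute $O(J^{-1/4}\lambda)$, $O(\lambda/M)$ and $O(\lambda/M^2)$ to the norm.

The subtracted term in (\ref{err}) is a multiple of the zero-mode kernel. In $K_0$ each integral (\ref{Lap}) is replaced by $2/\mu$. So this term gives the $B=1$ part of $K_0$, multiplied by
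$$\prod_i\Gamma(1+\mu_i)(2\omega M^2)^{-\mu_i}\,\big(1+O(J^{-3/4})\big).$$
By Section 4, that part of $K_0$ has on spin $J$ the nonzero eigenvalues $\pm\frac{16\beta}{9\pi M^2}e^{M^2/2}Q_J(M^2/10)$.

Debye's expansion \cite[10.41.3]{DLMF}, which is uniform in $z>0$, reads
$$i_J(z)=\frac{e^{z\cosh\tau-(J+1/2)\tau}}{2z\sqrt{\cosh\tau}}\big(1+O(1/J)\big),\qquad z\sinh\tau=J+\tfrac12 .$$
At $z=M^2/10$ we have $\tau=\theta_0+O(\ln^2J/J)$, and the exponent is stationary in $\tau$. The integral $Q_J$ is dominated by its upper end, where the exponent of $e^{-z}i_J(z)$ has the derivative $\cosh\tau-1$. Hence
$$\frac{e^{M^2/2}}{M^2}\,Q_J\Big(\frac{M^2}{10}\Big)=\frac{5\,e^{\theta_0(\alpha'M^2-J-1/2)}}{M^4\sqrt\chi\,(\chi-1)}\Big(1+O\Big(\frac{\ln^4J}J\Big)\Big).$$
Adding the three parts, we obtain on the subspace of spin $J$
\begin{equation}\label{final}
K=K'+O\big(J^{-1/4}\lambda+J^{-1}\big).
\end{equation}
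Here $K'$ is self-adjoint, with the spectrum $\{\lambda,0,-\lambda\}$. The eigenvalue $\lambda$ is carried by one multiplet of the form (\ref{amp}).

\medskip\noindent{\bf End of the proof.}
By the bounds on $\beta$, the function $\lambda(M)$ is much smaller than one at the lower end of the window $|M^2-J/\alpha'|\le\ln^2J$ and much larger than one at the upper end. Let $M_+$ be the first point where $\lambda=2$.

By (\ref{below}) and (\ref{final}), any solution with $M\le M_+$ lies in the window and has $\lambda=1+O(J^{-1/4})$. It then belongs to the isolated multiplet of negative parity. On the last interval before $M_+$ on which $\lambda$ passes from $\frac12$ to $2$, this multiplet has a real continuous eigenvalue $\lambda+O(J^{-1/4})$, which must cross one. So solutions exist. Their masses form a closed set, and hence there is a lightest one. The logarithm of $\lambda=1+O(J^{-1/4})$ is (\ref{Regge}). $\square$

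\section{Results and conclusion}

Within the model defined in Sections 2 and 3, we have shown the following.
\begin{itemize}
\item For light quarks the masses of the pseudoscalar and vector mesons, and of the mesons of any higher spin, are given by (\ref{F}) and (\ref{mass}) with an error $O(m_1+m_2)$. No Gaussian ansatz or variational parameter enters.
\item The zero modes bind even spins through the pseudoscalar structure and odd spins through the scalar structure. As a result $\pi,\rho,\pi_2,\rho_3,\dots$ form a single sequence.
\item At large spin this sequence is the leading trajectory for all quark masses, and
$$M_J^2=2.579\dots\,B_0\,J+O(\ln J).$$
The slope depends neither on the quark masses nor on the running of the coupling.
\item Theorem 2 is uniform in the quark masses. Combined with Theorem 1, it shows that for constant $\beta<9\pi/(16f_0^+(0))$ and sufficiently light quarks there is a meson of {\it every} spin.
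\end{itemize}

The Gaussian approximation does not reproduce this slope. Take Gaussian propagators of the same widths, $e^{-p^2/B_0}$ and $e^{-3B_0y^2/4}$, and omit the phases. The solution of \cite{EG} then gives $\alpha'=[2B_0\ln(4+\sqrt{15})]^{-1}\approx0.24/B_0$, instead of $0.39/B_0$. The coefficient quoted from \cite{BENS} in the Introduction refers to a different ratio of the quark and gluon field strengths and cannot be compared with ours directly.

The exact slope is also a test of the model. It is about $4.4~{\rm GeV}^{-2}$ for the value of $B_0$ in Section 5, and about $6.7~{\rm GeV}^{-2}$ for $\Lambda=416$ MeV of \cite{NV}. The slope observed at small spins is near $0.9~{\rm GeV}^{-2}$. By Theorem 2, no choice of quark masses and no power-like running of $\alpha_s$ can bring the asymptotic slope to this value at such field strengths. A natural place to look for the missing effect is the finite size of the vacuum domains, since the states of Section 6 have a radius of order $M/B_0$.

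The numbers in Section 5 are only an illustration and do not compete with the fits of \cite{Gan,NV}. We have not treated the $\eta$--$\eta'$ system, the decay constants or the asymptotics of radial excitations.

\end{document}
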